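\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Yp{Y_{d,n}^{\Z/p\Z}}

\begin{document}

\title{Framed braids and the Yokonuma--Hecke deformation of $G(d,p,n)$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jacon and Poulain d'Andecy proved that the fixed points of $\Z/p\Z$ in the Yokonuma--Hecke algebra $Y_{d,n}$ form an explicit quotient of the group algebra of the braid group of type $G(d,p,n)$. We give a short and self-contained proof. The framings are recovered as the difference between two copies of the ordinary braid group, and a single cocycle identity describes the action of braids on them. No basis theorem and no intermediate presentation of the algebra is needed.
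\end{abstract}

\section{Introduction}

The group algebra of the complex reflection group $G(d,1,n)$ is deformed both by the Ariki--Koike algebra and by the Yokonuma--Hecke algebra $Y_{d,n}$. The latter comes from finite Chevalley groups \cite{Yo} and is used in knot theory as a quotient of the algebra of framed braids \cite{Ju,JL}. For a divisor $p$ of $d$, Ariki \cite{Ar} realised the Hecke algebra of $G(d,p,n)$ inside an Ariki--Koike algebra. Jacon and Poulain d'Andecy \cite{JPA} found the counterpart for $Y_{d,n}$. They showed that a subalgebra of fixed points $\Yp$ deforms $G(d,p,n)$, and they presented it as a quotient of the group algebra of the braid group of type $G(d,p,n)$ \cite[Theorem 5.6]{JPA}.

Our purpose is to give a simpler proof of this presentation theorem, for all $d$, $p$ and $n$. The original proof, the only one we know, starts from Juyumaya's basis of $Y_{d,n}$ and passes through three auxiliary presentations of $\Yp$ \cite[Proposition 5.2, Lemma 5.3, Proposition 5.8]{JPA}. Much of the work there consists in recovering the relations of the framings one at a time, by inductions that split into many cases.

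We use instead the following observation. The braid group of type $G(d,p,n)$ receives two homomorphisms $\iota,\iota'$ from the ordinary braid group $B_n$, which send the first generator to $s_1$ and to $s_0$ respectively. Once $s_0^2=s_1^2$, they agree on every braid whose permutation fixes $1$. The cocycle $b\mapsto\iota'(b)\iota(b)^{-1}$ therefore depends only on the image of $1$ under $b$. Its values generate, with one further element, the group of framings, and the cocycle identity gives the action of all braids on these values at once. We obtain in this way an isomorphism of groups (Proposition \ref{prop-group}), from which the theorem follows by imposing the quadratic relations.

Several ingredients are borrowed. The isomorphism is the one of \cite{JPA}, modelled on the embeddings of \cite{Ar,BMR}. The relation $s_0^2=s_1^2$ and the consequences collected in Lemma \ref{lem-two} also appear in \cite{JPA}. Lemma \ref{lem-stab} is classical \cite{Ch}. The grading used in Proposition \ref{prop-fixed} is familiar for Ariki--Koike algebras \cite{Ar,GJ}. Semidirect decompositions over $B_n$ of the Artin groups of types $B$ and $D$, with a free group in place of our finite group of framings, are studied in \cite{CP}. Everything we use is proved below. In particular, we do not assume the known presentation of the finite group $G(d,p,n)$.

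Section 2 fixes the notation and describes $\Yp$ in terms of a group of framed braids. Section 3 states the theorem and proves it.

\section{Yokonuma--Hecke algebras and action of the cyclic group}

Throughout, $d,p,n$ are positive integers with $p$ dividing $d$, and $R:=\C[q,q^{-1}]$. We take $n\geq2$. (For $n=1$, both algebras in the theorem reduce to the group algebra of a cyclic group of order $d/p$.)

\subsection{Definitions}

\paragraph{Framed braids.} The braid group $B_n$ is generated by $g_1,\dots,g_{n-1}$ with the \emph{braid relations}
\[g_ig_{i+1}g_i=g_{i+1}g_ig_{i+1}\,,\qquad g_ig_j=g_jg_i\quad\text{for }|i-j|>1\,.\]
It acts on $\{1,\dots,n\}$ through $g_i\mapsto(i,i+1)$, and we write $b(j)$ for the image of $j$ under $b$. A braid is \emph{pure} if it acts trivially. Let $D\cong(\Z/d\Z)^n$ be the group with standard generators $t_1,\dots,t_n$, and set
\[F:=D\rtimes B_n\,,\qquad\text{where }\ b\,t_j\,b^{-1}=t_{b(j)}\,.\]
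Pure braids centralise $D$, and $t_1$ commutes with $g_1^2,g_2,\dots,g_{n-1}$.

\paragraph{The algebra $Y_{d,n}$.} For $i=1,\dots,n-1$, define in the group algebra $RF$
\[e_i:=\frac1d\sum_{k=1}^{d}(t_i^{-1}t_{i+1})^k\,,\qquad r_i:=g_i^2-1-(q-q^{-1})e_ig_i\,.\]
The Yokonuma--Hecke algebra is $Y_{d,n}:=RF/(r_1,\dots,r_{n-1})$. This agrees with its usual definition by generators and relations, in which the invertibility of $g_i$ follows from $r_i=0$.

\paragraph{Action of $\Z/p\Z$.} Let $\zeta\in\C$ be a primitive $p$-th root of unity. The assignment $t_j\mapsto\zeta t_j$, $g_i\mapsto g_i$ defines an automorphism $\sigma$ of $RF$ that fixes every $r_i$. It generates the action of $\Z/p\Z$ on $Y_{d,n}$ considered in \cite[\S5.1]{JPA}, and $\Yp$ denotes the subalgebra of fixed points.

\subsection{The subalgebra of fixed points}

Let $D_p$ consist of the elements $t_1^{k_1}\cdots t_n^{k_n}$ of $D$ with $k_1+\dots+k_n\equiv0\pmod p$. Thus
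\begin{equation}\label{Dp}
D_p=\langle\, t_1^p,\ t_1^{-1}t_2,\ \dots,\ t_1^{-1}t_n\,\rangle\,,\qquad |D_p|=d^n/p\,.
\end{equation}
The subgroup $F_p:=D_p\rtimes B_n$ is normal in $F$, with coset representatives $1,t_1,\dots,t_1^{p-1}$. Let $J$ be the two-sided ideal of $RF_p$ generated by $r_1,\dots,r_{n-1}$.

\begin{Prop}\label{prop-fixed}
The inclusion $F_p\subset F$ induces an isomorphism $RF_p/J\cong\Yp$.
\end{Prop}

\begin{proof}
The element $t_1$ commutes with every $r_i$. The only term to check is $e_1g_1$, for which $e_1g_1t_1=e_1t_2g_1=t_1e_1g_1$ because $e_1t_2=e_1t_1$. Since $t_1$ also normalises $F_p$, we have $t_1J=Jt_1$. Hence the ideal generated by the $r_i$ in $RF=\bigoplus_{k=0}^{p-1}t_1^kRF_p$ is $\bigoplus_{k=0}^{p-1}t_1^kJ$, and
\[Y_{d,n}=\bigoplus_{k=0}^{p-1}\,t_1^kRF_p\big/t_1^kJ\,.\]
As $\sigma$ acts on the $k$-th summand by $\zeta^k$, its fixed points form the summand $k=0$.
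\end{proof}

\section{Deformation of the complex reflection groups $G(d,p,n)$}

\subsection{Quotients of the braid group of type $G(d,p,n)$}

Write $w_m:=s_0s_1s_0\cdots$ for the alternating word with $m$ letters, so that $w_0=1$. As in \cite{BMR,JPA}, the braid group $B(d,p,n)$ of type $G(d,p,n)$ is generated by $\alpha,s_0,s_1,\dots,s_{n-1}$ with the relations below. Those involving $s_2$ are absent when $n=2$.
\begin{itemize}
\item[\textbf{(Br1)}] $s_1,s_2,\dots,s_{n-1}$ satisfy the braid relations;
\item[\textbf{(Br2)}] $s_0,s_2,\dots,s_{n-1}$ satisfy the braid relations;
\item[\textbf{(Br3)}] $(s_2s_0s_1)^2=(s_0s_1s_2)^2$, that is, $s_0s_1$ commutes with $s_2s_0s_1s_2$;
\item[\textbf{(Br4)}] $s_1\alpha\,w_{p-1}=\alpha\,w_p$;
\item[\textbf{(Br5)}] $\alpha$ commutes with $s_0s_1$ and with $s_2,\dots,s_{n-1}$, and $\alpha=1$ if $p=d$.
\end{itemize}
Put $a:=s_0s_1^{-1}$, and define in the group algebra of $B(d,p,n)$
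\[\epsilon_0=\epsilon_1:=\frac1d\sum_{k=1}^da^k\,,\qquad \epsilon_i:=s_{i-1}s_i\,\epsilon_{i-1}\,s_i^{-1}s_{i-1}^{-1}\quad(i=2,\dots,n-1)\,.\]

\begin{Th}[{\cite[Theorem 5.6]{JPA}}]\label{main}
Let $A$ be the quotient of the group algebra of $B(d,p,n)$ over $R$ by
\begin{equation}\label{quot}
a^d=1\,,\qquad\alpha^{d/p}=1\,,\qquad s_i^2=1+(q-q^{-1})\epsilon_is_i\quad(i=0,1,\dots,n-1)\,.
\end{equation}
Then $A$ is isomorphic to $\Yp$, by means of
\begin{equation}\label{phi}
\alpha\mapsto t_1^p\,,\qquad s_0\mapsto t_1^{-1}g_1t_1\,,\qquad s_i\mapsto g_i\quad(i=1,\dots,n-1)\,.
\end{equation}
\end{Th}

\begin{Rem}
At $q=1$, the algebra $RF_p/J$ becomes the group algebra of $D_p\rtimes\mathfrak S_n=G(d,p,n)$. Moreover, the basis of $Y_{d,n}$ given in \cite{Ju} consists of eigenvectors of $\sigma$, so $\Yp$ is free of rank $d^nn!/p$. This is the sense in which $A$ deforms $G(d,p,n)$. Neither fact is used in the proof.
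\end{Rem}

\subsection{Proof of the theorem}

\paragraph{Two known lemmas.} The first lemma can be read off from Artin's generators of the pure braid group. We include a direct argument.

\begin{lemma}\label{lem-stab}
The subgroup $\{b\in B_n\mid b(1)=1\}$ is generated by $g_1^2,g_2,\dots,g_{n-1}$.
\end{lemma}

\begin{proof}
Let $H$ be generated by these elements, which fix $1$. Put $c_j:=g_{j-1}\cdots g_1$ (with $c_1=1$) and $h_i:=c_i^{-1}g_i^2c_i$. We have $h_1=g_1^2$, and $g_{i-1}^{-1}g_ig_{i-1}=g_ig_{i-1}g_i^{-1}$ gives $h_i=g_ih_{i-1}g_i^{-1}$ for $i\geq2$. So $h_i\in H$. The identities
\[g_ic_j=c_jg_i\ \ (j<i)\,,\qquad g_ic_i=c_{i+1}\,,\qquad g_ic_{i+1}=c_ih_i\,,\qquad g_ic_j=c_jg_{i+1}\ \ (j>i+1)\]
now show that each $g_i$ permutes the cosets $c_1H,\dots,c_nH$. These cosets therefore cover $B_n$, and the elements of $c_jH$ send $1$ to $j$.
\end{proof}

\begin{lemma}\label{lem-two}
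Let $s_0,s_1,\alpha$ be elements of any group such that $s_0^2=s_1^2$, and let $a=s_0s_1^{-1}$. Then \textup{(Br4)} is equivalent to
\begin{equation}\label{br4}
s_1\alpha s_1^{-1}=\alpha a^p\,,
\end{equation}
and it implies that $\alpha$ commutes with $s_1^2$.
\end{lemma}

\begin{proof}
From $(as_1)^2=s_1^2$ we get $s_1as_1^{-1}=a^{-1}$, so $s_1^2$ commutes with $a$. As $s_0=as_1$ and $s_0s_1=as_1^2$, it follows that $w_m=a^{\lceil m/2\rceil}s_1^m$. Thus $w_pw_{p-1}^{-1}=a^{\lceil p/2\rceil}s_1a^{-\lfloor p/2\rfloor}=a^ps_1$, which gives the equivalence. Applying (\ref{br4}) twice gives $s_1^2\alpha s_1^{-2}=\alpha a^pa^{-p}=\alpha$.
\end{proof}

\paragraph{An isomorphism of groups.} Let $\Gamma$ be the quotient of the group $B(d,p,n)$ by the relations
\[a^d=1\,,\qquad\alpha^{d/p}=1\,,\qquad s_0^2=s_1^2\,.\]

\begin{Prop}\label{prop-group}
The formulas \textup{(\ref{phi})} define a group isomorphism $\varphi:\Gamma\to F_p$.
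\end{Prop}

\begin{proof}
When $n\geq3$, we will use the pure braids $u:=g_1^2$ and $v:=g_2g_1^2g_2$. They commute, since $g_1v=g_2g_1g_2g_1g_2=vg_1$.

\medskip\noindent\emph{Step 1: the cocycle.}
By (Br1) and (Br2), there are homomorphisms $\iota,\iota':B_n\to\Gamma$ with
\[\iota(g_1)=s_1\,,\qquad\iota'(g_1)=s_0\,,\qquad\iota(g_i)=\iota'(g_i)=s_i\quad(i\geq2)\,.\]
They agree on $g_1^2,g_2,\dots,g_{n-1}$, hence on the stabiliser of $1$ by Lemma \ref{lem-stab}. So the element
\[x_j:=\iota'(c)\,\iota(c)^{-1}\,,\qquad\text{for any $c\in B_n$ with $c(1)=j$}\,,\]
depends only on $j\in\{1,\dots,n\}$. We have $x_1=1$ and $x_2=a$. For every $b\in B_n$,
\begin{equation}\label{cocycle}
\iota(b)\,x_j\,\iota(b)^{-1}=\iota(b)\iota'(b)^{-1}\cdot\iota'(bc)\iota(bc)^{-1}=x_{b(1)}^{-1}\,x_{b(j)}\,.
\end{equation}
In particular, $\iota(b)$ commutes with every $x_j$ when $b$ is pure.

\medskip\noindent\emph{Step 2: the subgroup $T:=\langle\alpha,x_2,\dots,x_n\rangle$.}
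The element $\alpha$ commutes with $s_0s_1=x_2s_1^2$ by (Br5), and with $s_1^2$ by Lemma \ref{lem-two}. So it commutes with $x_2$. If $n\geq3$, then (\ref{cocycle}) gives $s_2x_2=x_3s_2$, so that
\[s_0s_1=x_2\,\iota(u)\,,\qquad s_2s_0s_1s_2=x_3\,\iota(v)\,.\]
Since $\iota(u)$ and $\iota(v)$ commute with each other and with the $x_j$, relation (Br3) says that $x_2x_3=x_3x_2$.

By (Br5) and (\ref{cocycle}), conjugation by $\langle s_2,\dots,s_{n-1}\rangle$ fixes $\alpha$ and realises every permutation of the indices of $x_2,\dots,x_n$. Conjugating the two commutation relations just found, and the relation $x_2^d=1$, we see that $T$ is abelian and that $x_j^d=1$ for all $j$. As $\alpha^{d/p}=1$, we obtain
\[|T|\leq d^n/p\,.\]
By (\ref{cocycle}), (\ref{br4}) and (Br5), each of $s_1,\dots,s_{n-1}$ conjugates the finite group $T$ into itself, and so normalises it. Hence $T\,\iota(B_n)$ is a subgroup. It contains $\alpha$, $s_1,\dots,s_{n-1}$ and $s_0=x_2s_1$, so
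\[\Gamma=T\,\iota(B_n)\,.\]

\noindent\emph{Step 3: the map $\varphi$.}
We check the relations of $\Gamma$ on the images (\ref{phi}). Relation (Br1) holds in $B_n$. Conjugation by $t_1$ fixes $g_1^2,g_2,\dots,g_{n-1}$, which gives (Br2) and $s_0^2=s_1^2$. Next,
\[a\mapsto t_1^{-1}t_2\,,\qquad s_0s_1\mapsto t_1^{-1}t_2\,g_1^2\,,\qquad s_2s_0s_1s_2\mapsto t_1^{-1}t_3\,v\quad(n\geq3)\,.\]
As pure braids centralise $D$ and $uv=vu$, relations (Br3) and (Br5) follow, and clearly $a^d$ and $\alpha^{d/p}$ are sent to $1$. By Lemma \ref{lem-two}, relation (Br4) amounts to $g_1t_1^pg_1^{-1}=t_1^p(t_1^{-1}t_2)^p$, and both sides equal $t_2^p$. So $\varphi:\Gamma\to F_p$ is a homomorphism.

For $b\in B_n$ we have $\varphi\iota(b)=b$ and $\varphi\iota'(b)=t_1^{-1}bt_1$, whence $\varphi(x_j)=t_1^{-1}t_j$. By (\ref{Dp}), $\varphi$ maps $T$ onto $D_p$, and it does so bijectively because $|T|\leq|D_p|$. Every element of $\Gamma$ has the form $x\,\iota(b)$ with $x\in T$, and is sent to $\varphi(x)\,b\in D_p\rtimes B_n$. Therefore $\varphi$ is bijective.
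\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The relation $a^d=1$ gives $\epsilon_1a=\epsilon_1$, that is, $\epsilon_0s_0=\epsilon_1s_1$. So the quadratic relations for $s_0$ and $s_1$ in (\ref{quot}) have the same right-hand side, and the one for $s_0$ can be replaced by $s_0^2=s_1^2$. Thus $A$ is the quotient of $R\Gamma$ by the quadratic relations for $s_1,\dots,s_{n-1}$.

We have $\varphi(\epsilon_1)=e_1$. Since $g_{i-1}g_i$ sends $i-1$ to $i$ and $i$ to $i+1$, it conjugates $e_{i-1}$ to $e_i$, so $\varphi(\epsilon_i)=e_i$ for all $i\geq1$. The isomorphism $R\Gamma\cong RF_p$ of Proposition \ref{prop-group} therefore turns these quadratic relations into $r_1=\dots=r_{n-1}=0$. By Proposition \ref{prop-fixed}, we conclude that $A\cong RF_p/J\cong\Yp$.
\end{proof}

\end{document}
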